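# Tsallis statistics, SOC and chaos in the solar plasma: exact laws for the SVD components of the solar flare index

Claude

*Autonomous unpublished manuscript*

## Abstract

*Karakatsanis, Pavlos and Xenakis [1] split the solar flare index into its first SVD component and the sum of the remaining ones. They read the contrast between the two as a transition from high dimensional self-organized criticality (SOC) to low dimensional chaos. We determine which contrasts this decomposition can produce for a stationary signal with decreasing autocorrelation, without any genericity assumption. We prove the following: a) All components have the same Kolmogorov–Sinai and Rényi entropies, so one cannot be critical, with zero entropy, while another is chaotic. b) The residual component has the same q-triplet as the original signal. c) The dimension of the first component can exceed that of the residual by at most an explicit function of the entropy production, and this bound is sharp for every admissible covariance matrix. d) Under a smooth law, an excess of information dimension requires positive Lyapunov exponents in the first component. In analytic dissipative models it never occurs. e) If the dimensions reported in [1] are asymptotic and the residual obeys the usual scaling law of chaos, the first component produces at least 0.079 nats per time step. The study is analytical and uses no new data.*

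## 1. Introduction

In two papers, Pavlos, Karakatsanis and Xenakis [1,2] combined Tsallis statistics with the singular value decomposition (SVD) method of [3]. For the solar flare index, the first component $V_1$ showed high correlation dimension and a vanishing largest Lyapunov exponent. The residual $V_{2-15}$ showed dimension near 5.5 and a positive exponent. Their main conclusion was that two different dynamics underlie these components: SOC at the edge of chaos, and low dimensional chaos. Recent work on flare SOC concentrates on size and waiting time distributions [4,5]. Numerical studies warn that SVD and filtering can mislead [6,7], but they do not decide whether such a conclusion can be true.

SVD components are finite impulse response (FIR) filters of the signal [8]. The closest rigorous results state that FIR filters preserve embeddings and dimensions for *generic* observables of finite dimensional smooth systems [9–11]. The recent regularity theory of delay embeddings also assumes a typical observable [12]. These theorems do not cover a prescribed signal, possibly stochastic, whose filter is computed from the signal itself.

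Exceptions to them do exist. Badii et al. [13] showed through the Kaplan–Yorke formula that recursive filters can raise the dimension, and an FIR filter can undo the increase [14]. The entropy was observed to be insensitive to such filtering [15]. We know of no earlier result that gives the largest possible dimension change for general stationary signals, or that decides when the SVD filters produce one. We do both here.

Section 2 fixes the concepts and section 3 contains the results with their proofs. Section 4 summarizes them, and section 5 interprets the flare measurements.

## 2. Theoretical Concepts and Methodology

a) **SVD components.** Let $X_n$ be a stationary ergodic signal, and let the SVD window have length $M=L+1\ge3$. Time is counted in units of the window lag. Let $R=(\rho(i-j))_{0\le i,j\le L}$ be the positive definite covariance matrix and $c$ its leading unit eigenvector. The trajectory matrix has rows $(X_n,\dots,X_{n+L})$, and $V_i$ is the first column of its $i$-th rank one part [2]. Writing $U=V_1$ and $W=V_{2-M}$, we have

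$$U=A(S)X,\qquad W=X-U=B(S)X,\qquad A(z)=\sum_{j=0}^L a_jz^j,\quad a_j=c_0c_j,\tag{1}$$

where $B=1-A$ and $(SX)_n=X_{n+1}$. We assume

$$\rho(0)\ge\rho(1)\ge\dots\ge\rho(L)\ge0,\qquad \rho(1)>\rho(L).\tag{2}$$

The q-exponential relaxation reported in [1] has this property. Once $R$ has fixed the filters, our inequalities hold for any stationary signal passed through them. For entropies, dimensions and Lyapunov exponents we take the signal bounded, scaled so that $0\le X_n\le1$.

b) **Dimensions and entropies.** For two realizations of a signal $Y$, let $\delta Y$ be their difference and $\|\delta Y\|_m=\max_{0\le n<m}|\delta Y_n|$. Consider the finite partitions of the probability space for which $\|\delta Y\|_m\le r$ within each cell. For $q\ge0$, let $H_q^Y(m,r)$ be the infimum of their Rényi entropies $(1-q)^{-1}\log\sum p_i^q$. For $q=1$ this is the epsilon entropy of [16]. Define

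$$D_q(Y)=\lim_{m\to\infty}\limsup_{r\to0}\frac{H_q^Y(m,r)}{\log(1/r)},\qquad K_q(Y)=\lim_{r\to0}\limsup_{m\to\infty}\frac{H_q^Y(m,r)}{m}.\tag{3}$$

Then $D_1$ is the information dimension and $K_1$ the Kolmogorov–Sinai entropy. We use two elementary facts:

- A Rényi entropy is at least $-\log\max p_i$.
- Splitting every cell into at most $n$ parts raises it by at most $\log n$. For $q=1$, $n$ may depend on the cell, and the increase is at most the mean of $\log n$.

c) **The correlation integral.** Let $C_m(r)$ be the probability that two independent realizations satisfy $\|\delta Y\|_m\le r$. Then

$$e^{-H_2(m,r)}\le C_m(r)\le4e^{-H_2(m,2r)}.\tag{4}$$

The left inequality holds because pairs in a common cell are close. For the right one, remove closed balls of radius $r$ one at a time from the set of delay vectors. Centre each at a remaining point, so that it captures at least half of the largest mass that such a ball could capture. If the captured masses are $p_i$, the close pairs first touched at step $i$ have probability at most $2p_i\cdot2p_i$. This proves (4), so $D_2$ and $K_2$ are the usual correlation dimension and entropy.

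d) **The scaling law of chaos.** When $D_q(W)<\infty$, let $\Lambda_q\in[0,\infty]$ be the least number such that, for every $\varepsilon>0$, all $m$ and all $r<1$,

$$H_q^W(m,r)\le(D_q(W)+\varepsilon)\log(1/r)+(\Lambda_q+\varepsilon)m+C_\varepsilon.\tag{5}$$

Clearly $K_q(W)\le\Lambda_q$. We speak of *regular scaling* when equality holds. For $q=2$ this is a precise form of the Grassberger–Procaccia law $C_m(r)\approx r^{D_2}e^{-mK_2}$ [17].

e) **The q-triplet** [18]. We use its asymptotic definitions.

- The one-step increments have finite moments up to the critical order $(3-q_{stat})/(q_{stat}-1)$, as a q-Gaussian does.
- The covariance is asymptotic to a positive multiple of $\tau^{-1/(q_{rel}-1)}$.
- The number of occupied cells grows like $m^{1/(1-q_{sen})}$. That is, $1/(1-q_{sen})=\lim_{r\to0}\limsup_m H_0(m,r)/\log m$. In [1] this index is estimated indirectly, through the relation of Lyra and Tsallis [19].

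The analysis proceeds in four steps:

I) We show that the residual determines the whole signal.

II) We compare the entropies, q-triplets and structure functions.

III) We find the largest possible dimension gap.

IV) We decide when smooth dynamics allows a gap.

## 3. Results of the Analysis

### 3.1 Inversion of the SVD residual

Let $\kappa_1\le\dots\le\kappa_L$ be the numbers $\log|z|$, where $z$ runs over the zeros of $B$ with multiplicity. They depend only on $R$.

**Theorem 1.** *Under (2):*

*(i) $a_j\ge c_0^2>0$ for all $j$, and $\theta:=A(1)<1$.*

*(ii) $\kappa_1>0$ and $\kappa_2\ge\dfrac{1+\log2}{2(M+1)}$.*

*(iii) There are exponentially decreasing $g_k\ge0$ such that*

$$X_n=\sum_{k\ge0}g_kW_{n+k},\qquad \sum_k g_k=\frac1{1-\theta}.\tag{6}$$

*This holds for every bounded sequence, and in probability for every stationary one.*

*Proof.* (i) We use Wintner's observation that convolution preserves symmetric unimodality. The cone of nonnegative symmetric unimodal vectors is generated by the indicators $v$ of the intervals $[i,L-i]$. For such $v$ and $2n+1\le L$,

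$$(Rv)_{n+1}-(Rv)_n=\rho(|n+1-i|)-\rho(L-i-n)\ge0,$$

because $|n+1-i|\le L-i-n$. Hence $R$ preserves this closed cone.

Since $\rho(1)>0$, the Perron–Frobenius theorem shows that the leading eigenvalue is simple, that we may take $c>0$, and that power iteration from the constant vector converges to $c$. So $c$ lies in the cone, and $c_0=c_L=\min_jc_j$. Moreover $c$ is not constant, because the first two row sums of $R$ differ by $\rho(1)-\rho(L)$. Therefore $1-\theta=\sum_jc_j(c_j-c_0)>0$.

(ii) Since $\theta<1$, the equation $A(z)=1$ has a real root $z_1>1$. Dividing it out gives

$$B(z)=(z_1-z)\sum_{k=0}^{L-1}Q_kz^k,\qquad Q_k=\sum_{j>k}a_jz_1^{\,j-1-k}.$$

Here $Q_{k-1}=a_k+z_1Q_k$ and $z_1Q_k\le A(z_1)=1$. Thus $Q_{k-1}/Q_k\ge z_1(1+c_0^2)$. By the Eneström–Kakeya theorem, a polynomial with positive coefficients $Q_k$ has no zero of modulus below $\min_kQ_{k-1}/Q_k$. Hence $\kappa_1=\log z_1$ and $\kappa_2\ge\kappa_1+\log(1+c_0^2)$.

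Put $u=Mc_0^2\le1$. The Cauchy–Schwarz inequality gives $\theta\le\sqrt u$, and $1=A(z_1)\le\theta z_1^L$. Consequently

$$\kappa_2\ge-\frac{\log u}{2L}+\frac{u}{M+u}\ge\frac{u-\frac12\log u}{M+1}.$$

The last expression is smallest at $u=1/2$, which gives (ii).

(iii) Let $Z_n$ be the column vector $(X_n,\dots,X_{n+L-1})$. Equation (1) reads

$$(1-a_0)X_n=W_n+\sum_{j=1}^La_jX_{n+j},\qquad\text{that is,}\qquad Z_n=\Gamma Z_{n+1}+\mathbf e\,W_n.\tag{7}$$

Here $\mathbf e=(1,0,\dots,0)/(1-a_0)$, and $\Gamma$ is a companion matrix whose eigenvalues have moduli $e^{-\kappa_j}<1$. Iterate (7). The remainder $\Gamma^kZ_{n+k}$ tends to zero, surely in the bounded case and in probability in the stationary case. The resulting $g_k$ are the Taylor coefficients of $1/B=\sum_{i\ge0}A^i$, which have the stated properties. ∎

A related location of zeros is known for minimum-norm prediction filters of noiseless exponential signals [20].

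Backward induction in (7) also gives a maximum principle:

$$\|\delta X\|_{m+L}\le\max\Big\{\frac{\|\delta W\|_m}{1-\theta},\ |\delta Z_m|_\infty\Big\}.\tag{8}$$

Indeed, call the right side $r$. If the later values are bounded by $r$, then $(1-a_0)|\delta X_n|\le(1-\theta)r+(\theta-a_0)r=(1-a_0)r$.

### 3.2 Determination of the entropy production

**Theorem 2.** *Let $Y=P(S)X$, where $P$ is any nonzero polynomial of degree at most $L$. Condition (2) is not needed. For every $q\ge0$,*

$$K_q(Y)=K_q(X),\qquad D_q(Y)\le D_q(X)\le D_q(Y)+L.$$

This covers every SVD component, and every sum of components, whose filter is not identically zero.

*Proof.* Let $\|P\|$ be the sum of the absolute values of the coefficients. Then

$$H_q^Y(m,\|P\|r)\le H_q^X(m+L,r),\tag{9}$$

which gives $K_q(Y)\le K_q(X)$ and $D_q(Y)\le D_q(X)$.

For the converse, fix $N$. The filter maps $\mathbb R^{N+L}$ onto $\mathbb R^N$ with an $L$-dimensional kernel. So there is $b_N>0$ such that $\|\delta Y\|_N\le b_Nr$ places the block $(\delta X_n)_{0\le n<N+L}$ within $r/4$ of the kernel. The nearby kernel vector has maximum norm at most $1+r/4$.

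In any $L$-dimensional normed space, a ball of this radius is covered by $(3+8/r)^L\le(11/r)^L$ balls of radius $r/4$, for $r<1$. This number does not depend on $N$. Measuring differences from one realization in each cell, we can therefore split the cell into at most $(11/r)^L$ parts on which $\|\delta X\|_{N+L}\le r$. Doing so on $j$ consecutive blocks gives

$$H_q^X(jN+L,r)\le H_q^Y(jN,b_Nr)+jL\log(11/r).$$

The case $j=1$ gives the dimension bound. Next divide by $jN$ and let $j\to\infty$. The entropy rate of $X$ at resolution $r$ is then at most $K_q(Y)+(L/N)\log(11/r)$. Let $N\to\infty$, and then $r\to0$. ∎

### 3.3 Determination of the q-triplet and the structure functions

Let $S_p^Y(\tau)=\langle|Y_{n+\tau}-Y_n|^p\rangle$.

**Theorem 3.** *Under (2),*

$$q_{stat}(U)\le q_{stat}(X)=q_{stat}(W),\qquad q_{sen}(U)\le q_{sen}(X)=q_{sen}(W).$$

*If $X$ has an index $q_{rel}>1$, then $U$ and $W$ have the same index. For all $p\ge1$ and all lags,*

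$$(1-\theta)^pS_p^X(\tau)\le S_p^W(\tau)\le(1+\theta)^pS_p^X(\tau),\qquad S_p^U(\tau)\le\theta^pS_p^X(\tau).\tag{10}$$

*Proof.* Increments commute with the filters. Apply (1) and (6) to the stationary sequence $X_{n+\tau}-X_n$. Minkowski's inequality and Fatou's lemma give (10), including the case of infinite moments. For $0<p<1$, use instead the subadditivity of $|\cdot|^p$ and $\sum g_k^p<\infty$. Thus the increments of $X$ and $W$ have finite moments of the same orders, and those of $U$ have at least these. This proves the statement on $q_{stat}$.

The covariance of $P(S)X$ is $\sum_{i,j}P_iP_j\,\rho(\tau+j-i)$. For a power law it is asymptotic to $P(1)^2\rho(\tau)$ whenever $P(1)\ne0$. Both $A(1)=\theta$ and $B(1)=1-\theta$ are nonzero, which proves the statement on $q_{rel}$.

Finally, split each cell according to a grid of side $r$ for $Z_m$. By (8),

$$H_q^X(m+L,r)\le H_q^W(m,(1-\theta)r)+L\log\lceil1/r\rceil.$$

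The last term does not depend on $m$. Together with (9), this proves the statement on $q_{sen}$. ∎

By (10), the exponents $J(p)$ of $X$ and $W$, measured between lags $\tau_1<\tau_2$, differ by at most $p\log\frac{1+\theta}{1-\theta}\big/\log(\tau_2/\tau_1)$. Any stronger intermittency of the residual therefore disappears as the scaling range widens.

### 3.4 Determination of the dimension gap

#### 3.4.1 The upper bound

Define

$$\Phi(K)=\max\Big\{\sum_{j=1}^L\gamma_j:\ 0\le\gamma_j\le1,\ \sum_j\gamma_j\kappa_j\le K\Big\}.$$

Then $\Phi(K)=L$ if $K\ge\sum_j\kappa_j$. Otherwise let $k\ge0$ be the largest index with $\kappa_1+\dots+\kappa_k\le K$. We have

$$\Phi(K)=k+\frac{K-\kappa_1-\dots-\kappa_k}{\kappa_{k+1}}.\tag{11}$$

In particular $\Phi(0)=0$, and always $\Phi(K)\le1+K/\kappa_2$.

**Theorem 4.** *Assume (2) and $D_q(W)<\infty$. Then*

$$\max\{D_q(U),D_q(W)\}\le D_q(X)\le D_q(W)+\Phi(\Lambda_q).\tag{12}$$

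*If $W$ has regular scaling, then $\Lambda_q=K_q(U)$, and*

$$K_q(U)\ge\frac{1+\log2}{2(M+1)}\,\big(D_q(X)-D_q(W)-1\big).\tag{13}$$

Formula (11) has the Kaplan–Yorke form used in [13], and the covering of ellipsoids below is that of Douady and Oesterlé [21]. Here no dynamical law is assumed, and every order $q$ is covered.

*Proof.* Theorem 2 gives the left inequality, and also the right one when $\Phi(\Lambda_q)=L$. Otherwise fix $m$ and $t>0$, and put $n=\lceil t\log(1/r)\rceil$. Take a nearly optimal partition with $\|\delta W\|_{m+n}\le r$ on each cell. By (7),

$$Z_m=\sum_{i<n}\Gamma^i\mathbf e\,W_{m+i}+\Gamma^nZ_{m+n}.$$

The sum varies by at most $Cr$ on a cell, with $C$ independent of $n$. The last term lies in $\Gamma^n[0,1]^L$. This set is covered by $C\prod_j(1+s_j/r)$ sets of diameter $r$, where $s_1\ge\dots\ge s_L$ are the singular values of $\Gamma^n$. By Yamamoto's theorem [22], $s_j^{1/n}\to e^{-\kappa_j}$. The logarithm of the number of sets is therefore

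$$\Big(\sum_j(1-t\kappa_j)^++o(1)\Big)\log(1/r).$$

Split the cells accordingly. On the new cells $|\delta Z_m|_\infty\le C'r$, and (8) gives $\|\delta X\|_{m+L}\le C''r$. Using (5), and letting $r\to0$, $\varepsilon\to0$ and $m\to\infty$, we obtain

$$D_q(X)\le D_q(W)+t\Lambda_q+\sum_j(1-t\kappa_j)^+.$$

The choice $t=1/\kappa_{k+1}$, with $k$ as in (11) for $K=\Lambda_q$, gives (12). Under regular scaling, $\Lambda_q=K_q(W)=K_q(U)$ by Theorem 2. Then (13) follows from $\Phi(K)\le1+K/\kappa_2$ and Theorem 1(ii). ∎

#### 3.4.2 Sharpness for every covariance matrix

An example must be self-consistent: its own covariance has to produce the filters applied to it.

**Theorem 5.** *Let $R$ be any positive definite Toeplitz matrix satisfying (2), and let $d,K,\varepsilon>0$. There is a bounded ergodic signal with covariance matrix $R$ such that, for every $q\ge0$,*

$$D_q(W)=d,\qquad \Lambda_q=K_q(W)\le K,\qquad D_q(U)\ge d+\Phi(K)-\varepsilon.$$

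*Proof.* The signal is built from three independent parts. Time is divided into blocks $[iN,(i+1)N)$, with $N$ large.

*Step 1: a random part with finite-valued residual.* Write $\mathbb R^L=\bigoplus_\kappa E_\kappa$, where $E_\kappa$ is the generalized eigenspace of $\Gamma$ for the eigenvalues of modulus $e^{-\kappa}$. Choose $0\le\gamma_\kappa\le\dim E_\kappa$ with $\sum\gamma_\kappa=\Phi(K)$ and $\sum\kappa\gamma_\kappa\le K$. Fix $0<\eta<\kappa_1/2$ and put $\sigma_\kappa=e^{-(\kappa-\eta)N}$. For large $N$ we have $\sigma_\kappa\le1/2$ and

$$e^{-(\kappa+\eta)N}|v|\le|\Gamma^Nv|\le\sigma_\kappa|v|\qquad(v\in E_\kappa).$$

By volume, the unit ball of $E_\kappa$ contains at least $(5\sigma_\kappa)^{-\dim E_\kappa}$ points at mutual distance at least $5\sigma_\kappa$. For large $N$ we can select $n_\kappa=\lfloor e^{N\gamma_\kappa(\kappa-2\eta)}\rfloor$ of them. Let $\mathcal D$ be the direct sum of the selected sets, so that $K':=N^{-1}\log|\mathcal D|\le K$. Let the digits $y_i$ be independent and uniform on $\mathcal D$.

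Since $\Gamma$ is a companion matrix, $\mathbf e,\Gamma\mathbf e,\dots,\Gamma^{L-1}\mathbf e$ form a basis. Define $W'$ on the first $L$ places of block $i$ by $\sum_{k<L}\Gamma^k\mathbf e\,W'_{iN+k}=y_i$, and set it to zero elsewhere. Define $X'$ from $W'$ by (6). Then

$$Z'_{iN}=\sum_{l\ge0}\Gamma^{lN}y_{i+l}.$$

Suppose that the $E_\kappa$ parts of two digit strings first differ at index $l$. The corresponding sums then differ by at least

$$e^{-(\kappa+\eta)lN}\Big(5\sigma_\kappa-\frac{2\sigma_\kappa}{1-\sigma_\kappa}\Big)\ge\sigma_\kappa e^{-(\kappa+\eta)lN}.$$

A set of diameter $r$ thus fixes the first $\log(1/r)/(N(\kappa+\eta))-O(1)$ digits in each $E_\kappa$. So it contains $Z'_{iN}$ with probability at most $Cr^s$, where

$$s=\sum_\kappa\frac{\log n_\kappa}{N(\kappa+\eta)}.$$

Taking $\eta$ small and then $N$ large gives $s\ge\Phi(K)-\varepsilon$.

*Step 2: a part of dimension $d$ and zero entropy.* Let $\omega$ be a uniformly distributed 2-adic integer with binary digits $\omega_k$. Give two such integers the distance $2^{-k/d}$ if they first differ at digit $k$. Then $\omega\mapsto\omega+1$ is an isometry, and balls of radius $r$ have probability comparable to $r^d$.

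Fix an integer $J>d$ and put $\beta=2^{-J/d}<1/2$. The map $\psi(\omega)=\big(\sum_l\omega_{lJ+j}\beta^l\big)_{0\le j<J}$ is bi-Lipschitz, since a first difference at digit $lJ+j$ produces a distance comparable to $\beta^l$.

Take $N\ge3L+J$. Let $X''$ equal $\psi(\omega+i)$ on places $2L,\dots,2L+J-1$ of block $i$, and zero elsewhere. Its residual $W''=B(S)X''$ is supported on places $L,\dots,2L+J-1$, where it is an injective linear image of $\psi(\omega+i)$. Thus $W'$ and $W''$ have disjoint supports, and both vanish on the last $L$ places of every block.

*Step 3: the covariance.* Shift $X'+X''$ by a uniform phase modulo $N$. This gives a stationary signal $X^\circ$, with covariance matrix $R^\circ$. For small $b>0$ the Toeplitz matrix $R-b^2R^\circ$ is positive definite.

By the Carathéodory–Toeplitz theorem [23], the matrices $(\cos(i-j)f)_{i,j}$ with $0\le f\le\pi$ generate the cone of real positive semidefinite Toeplitz matrices. An interior point of this cone is interior to the cone of finitely many generators, and it stays so under small changes of their frequencies. Hence $R-b^2R^\circ=\sum_lw_l(\cos(i-j)f_l)_{i,j}$, where $w_l\ge0$ and the $f_l\in(0,\pi)$ are distinct multiples of $2\pi/p$ for a large prime $p>2N$. Put

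$$X_n=bX_n^\circ+\sum_l\sqrt{2w_l}\,\cos f_l(n+\varphi),$$

with $\varphi$ independent and uniform modulo $p$. This signal has covariance matrix $R$. The system generating $X^\circ$ is ergodic, and its eigenvalues are roots of unity whose orders divide $2^kN$ for some $k$. Its product with the cycle of length $p$ is therefore ergodic.

*Step 4: the invariants.* Condition on the two phases, which take finitely many values. To specify $m$ values of $W$ with accuracy $r$, it suffices to give $m/N+2$ digits, and $\omega$ with accuracy comparable to $r$. Hence

$$H_q^W(m,r)\le d\log(1/r)+K'm+C.$$

Conversely, let $m\ge2N$ and let $r$ be small. A cell then fixes the digits of all complete blocks, and it fixes $\omega$ within $Cr$. Its probability is at most $Cr^de^{-K'm}$. So $D_q(W)=d$ and $\Lambda_q=K_q(W)=K'$.

Now take a cell with $\|\delta U\|_{5N}\le r$. Given the phases, $W$ is known exactly on the last $L$ places of each block. Since $a_L>0$, the identity $A(S)W=B(S)U$ determines $W$ recursively on the next block, within $Cr$. The same then holds for $X=U+W$. So the cell fixes both $\omega$ and $Z'_{iN}$ within $Cr$, where $i$ is that block. These two are independent, and the cell has probability at most $Cr^{d+s}$. Therefore $D_q(U)\ge d+s$. ∎

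### 3.5 Lyapunov exponents and smooth dynamics

Both theorems of this section use the following lemma.

**Lemma.** *Let $\nu\ge0$ be an integer. Suppose that, for each $m$, countably many events $E_i$ cover almost all realizations, and that within each $E_i$*

$$\|\delta X\|_m\le C_i\big(\|\delta W\|_{m_i}+|\delta\ell_i|\big),\tag{14}$$

*where $\ell_i$ is a bounded variable with values in $\mathbb R^\nu$. Then $D_1(X)\le D_1(W)+\nu$. If finitely many events suffice, the same holds for every $D_q$.*

*Proof.* Keep finitely many events, with total probability above $1-\varepsilon$, and let $m'$ be the largest of their $m_i$. Start from a partition with $\|\delta W\|_{m'}\le r$ on each cell, and split it by these events. Inside $E_i$, split further into $O(r^{-\nu})$ parts by a grid for $\ell_i$. Outside all the events, split into $O(r^{-m})$ parts by a grid for $X$. Then

$$H_1^X(m,Cr)\le H_1^W(m',r)+(\nu+\varepsilon m)\log(1/r)+C.$$

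Divide by $\log(1/r)$, and let $r\to0$, $\varepsilon\to0$ and $m\to\infty$ in this order. With a finite cover there is no outside part, and the estimate holds for every $q$. ∎

#### 3.5.1 A gap requires positive exponents in the first component

We say that $Y$ obeys a *smooth law* if $Y_{n+k}=G(Y_n,\dots,Y_{n+k-1})$ for some $G\in C^1(\mathbb R^k)$. Its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_k$ are those of the associated delay map.

**Theorem 6.** *Assume (2), and let $Y=U$ or $Y=X$ obey a smooth law. Let $\nu$ be the number of its exponents, with multiplicity, that belong to $\{\kappa_1,\dots,\kappa_L\}$.*

*(i) $D_1(X)-D_1(W)\le\nu$.*

*(ii) If $\lambda_1\le0$, then $D_1(W)=D_1(X)\ge D_1(U)$. Moreover, for almost every orbit and all large embedding dimensions, infinitesimally close delay vectors of $W$ do not separate exponentially.*

*(iii) If no solution of the linearized law grows exponentially along any orbit of the support, then $D_q(W)=D_q(X)\ge D_q(U)$ for every $q\ge0$.*

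*Proof.* If $U$ obeys a smooth law of order $k$, then $X$ obeys one of order $k+L$, because $a_L\ne0$. In both cases, therefore, $X_n$, $U_n$ and $W_n$ for $n\ge0$ are $C^1$ functions of a finite initial block $x$ of $X$. For a tangent vector at $x$, denote their derivatives by $\dot X_n,\dot U_n,\dot W_n$. Let $\mathcal N(x)$ be the space of tangent vectors with $\dot W_n=0$ for all $n\ge0$.

For a nonzero vector of $\mathcal N(x)$, the sequence $\dot X$ is a nonzero solution of $B(S)\dot X=0$. Its growth rate $\limsup n^{-1}\log|\dot X_n|$ is thus one of the $\kappa_j$. Also $\dot U=\dot X-\dot W=\dot X$. So $\mathcal N(x)$ is identified with a space of solutions of the linearized law of $Y$, and all its nonzero members have rates among the $\kappa_j$. Intersecting this space with the Oseledets filtration gives $\dim\mathcal N(x)\le\nu$ almost everywhere.

Put $\mathbf W_m=(W_0,\dots,W_{m-1})$. The kernels of $D\mathbf W_m(x)$ decrease with $m$, and so they equal $\mathcal N(x)$ from some finite $m$ on. Adjoin a linear map $\ell$ into $\mathbb R^\nu$ that is injective on $\mathcal N(x)$. Then $(\mathbf W_m,\ell)$ has an injective derivative at $x$ and is bi-Lipschitz near $x$. Every block of $X$ is a Lipschitz function of $x$ on the compact support. Hence (14) holds near almost every $x$, and the Lemma gives (i).

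Under the hypothesis of (iii), $\mathcal N(x)=\{0\}$ on the whole support, because $\kappa_1>0$. By compactness finitely many neighbourhoods suffice, which gives (iii).

In (ii) we have $\nu=0$, so the dimension statement follows from (i) and Theorem 2. For the separation we pass from local to global injectivity, as in [12]. By (6), all $x,x'$ in the support satisfy

$$|x'-x|_\infty\le\frac{|\mathbf W_m(x')-\mathbf W_m(x)|_\infty}{1-\theta}+\varepsilon_m,\qquad\varepsilon_m\to0.$$

Thus, for large $m$, delay vectors close to $\mathbf W_m(x)$ come from the neighbourhood of $x$ on which $\mathbf W_m$ is bi-Lipschitz. Their infinitesimal separation grows in $n$ steps by a factor at most $C(x)\max_{j<m}\|DW_{n+j}(x)\|$.

If $Y=X$, this factor is subexponential because $\lambda_1\le0$. If $Y=U$, we use the following theorem [24]: when the largest eigenvalue of a symmetric Toeplitz matrix is simple, the polynomial formed from its eigenvector has all its zeros on the unit circle. The solutions of $A(S)\dot X=\dot U$ are therefore subexponential whenever $\dot U$ is, and so is $\dot W$. ∎

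For $Y=X$, the proof of (i) applies to any FIR filter, with the $\kappa_j$ replaced by the logarithms of the moduli of its nonzero roots. For such signals, it replaces the genericity assumption of [10,11] by an explicit non-resonance condition.

#### 3.5.2 Analytic dissipative models have no gap

**Theorem 7.** *Assume (2). Let $O\subset\mathbb R^k$ be open, let $F:O\to O$ be real analytic, and let $h:O\to\mathbb R$ be bounded and real analytic. For every ergodic invariant measure, the signal $X_n=h(F^nx)$ satisfies*

$$D_1(W)=D_1(X)\ge D_1(U).$$

No genericity, embedding or non-resonance assumption is made. The theorem covers the sampled flow of any polynomial differential system with a bounded trapping region. Examples are steadily forced dissipative Galerkin truncations and shell models of MHD, with any finite number of modes.

*Proof.* Since $h$ is bounded, (6) holds at every point of $O$. Fix $m$. We claim that every analytic submanifold $\Sigma\subset O$ is covered by countably many Borel sets on which (14) holds with $\nu=0$. The case $\Sigma=O$, with the Lemma and Theorem 2, then proves the theorem.

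We use induction on $\dim\Sigma$. Dimension zero is trivial, and we may assume that $\Sigma$ is a connected coordinate patch. Let $\varrho$ be the largest rank of $\mathbf W_{m'}|_\Sigma$ over all points and all $m'$, and fix an $m'$ that attains it.

The points of smaller rank lie in the zero set of an analytic minor $f\not\equiv0$. At each zero of $f$, some partial derivative $\partial^\alpha f$ with $|\alpha|\ge0$ vanishes and has nonzero gradient. This zero set therefore lies in countably many analytic hypersurfaces of $\Sigma$, to which the induction hypothesis applies.

Near a point of rank $\varrho$, the constant rank theorem gives coordinates $(u,v)$, with $u\in\mathbb R^\varrho$, in which $\mathbf W_{m'}$ is a bi-Lipschitz function of $u$ alone. By the maximality of $\varrho$, every $W_n$ is independent of $v$. By (6), so is every $X_n$. Being smooth, $X_0,\dots,X_{m-1}$ are locally Lipschitz functions of $u$, and hence of $\mathbf W_{m'}$. This is (14), and countably many such neighbourhoods suffice. ∎

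The theorem does not extend to arbitrary FIR filters, since a filter can undo the increase found in [13]. What excludes this here is Theorem 1: the signal is recovered from the *future* of its SVD residual.

**Table 1**

| Quantity | Index $X$ | $U=V_1$ | $W=V_{2-15}$ | Exact law |
|---|---|---|---|---|
| $q_{stat}$ | 1.87±0.06 | 1.28±0.04 | 2.02±0.15 | $U\le X=W$ |
| $q_{sen}$ | 0.308 | −0.540 | 0.192 | $U\le X=W$ |
| $q_{rel}$ (autocorrelation) | 5.33±0.14 | 42.7±3.0 | 4.55±0.17 | $U=X=W$ |
| $\lambda_1$ | ≈0 | ≈0 | >0 | equal entropies; Theorem 6 |
| $D_2$ | >8–10 | >6–8 | ≈5.5 | $U,W\le X\le W+\Phi(\Lambda_2)$ |

*Table 1: The flare estimates published in [1], beside the relations proved here. The residual is written as both $V_{2-15}$ and $V_{2-10}$ in [1]. We read it as $X-V_1$ with $M=15$.*

## 4. Summary of Results

- The residual determines the original signal through the stable formula (6), and hence determines $V_1$.
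- All nonzero SVD components have the same entropies $K_q$. Their dimensions are either all finite or all infinite.
- The residual has the q-triplet of the original signal, and its structure functions agree with the original ones up to constant factors.
- Under regular scaling with entropy $K$, the dimension of $V_1$ exceeds that of the residual by at most $\Phi(K)$. For no admissible covariance matrix can this bound be lowered.
- If $V_1$ obeys a smooth law, the gap in information dimension is at most its number of positive Lyapunov exponents.
- In analytic dissipative models the gap in information dimension is zero.

## 5. Discussion and Theoretical Interpretation

The theorems lead to the following reading of Table 1.

a) **The two components cannot be in different phases.** In [1], SOC means weak chaos with $\lambda_1=0$, and hence zero entropy production. If $V_1$ has zero entropy, so does the residual, for every bounded stationary signal (Theorem 2). Regular scaling then forces $D_2(V_1)\le D_2(V_{2-15})$ (Theorem 4), which reverses the reported order. If $V_1$ obeys a smooth law with $\lambda_1\le0$, exponential sensitivity of the residual is excluded as well (Theorem 6). For a stationary signal, the last two rows of Table 1 therefore cannot both describe limiting invariants in the sense intended in [1].

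b) **A true dimension gap measures chaos in the whole signal.** Suppose that $D_2(X)>8$ and $D_2(V_{2-15})=5.5$ are the limiting values, and that the residual scales regularly. Then (13) with $M=15$ gives

$$K_2(V_1)=K_2(X)=K_2(V_{2-15})>1.5\cdot\frac{1+\log2}{32}>0.079$$

nats per time step, whatever the covariance satisfying (2). Theorem 5 shows that such gaps are attainable by stationary signals. If the gap also holds for the information dimension, Theorem 7 shows that no analytic dissipative model with finitely many modes can produce it.

c) **The q-triplet does not require two dynamics.** The reported $q_{stat}$ values of the index and the residual agree within their errors, and $V_1$ has the smallest $q_{stat}$ and $q_{sen}$. This is the pattern that Theorem 3 imposes on a single signal. The differences in $q_{rel}$, and between $q_{sen}(X)$ and $q_{sen}(V_{2-15})$, cannot persist in the asymptotic indices.

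These conclusions have limits. They concern stationary signals and limiting invariants, while [1] analyses about one solar cycle at finite resolution. When $\theta$ is close to 1, the factor $1/(1-\theta)$ allows large differences over a finite range of scales. Our dimensions use the window lag as embedding delay, and the comparison with [1] treats the saturation value as independent of that delay. Except for Theorem 2, the results use (2) and the first-column definition (1). We have not examined the Arimitsu fits of [1], and nothing here argues against avalanche models of flares.

Within these limits, a transition between SOC and chaos in the solar corona cannot be established by comparing SVD components of one record. It would have to be sought between different epochs or different physical observables.
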